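\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Measurement Rates for the Restricted Isometry Property\\ of Random Block Diagonal Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Block diagonal random matrices describe compressive sensing systems that measure each part of a signal separately. Eftekhari, Yap, Rozell, and Wakin proved that such a matrix, with sub-Gaussian blocks, has the Restricted Isometry Property (RIP) of order $S$ in dimension $\tN$ once it has about $\kappa^2S\log^2S\log^2\tN$ rows. Here $\kappa$ measures the coherence of the sparsity basis. In this paper, we replace the product of logarithms by a sum. At fixed distortion and up to constants, $\kappa^2S(\log\tN+\log S\log\log S)$ rows suffice when the blocks are independent, and $\kappa^2S(\log\tN+\log^2S)$ rows suffice when one block is repeated. We construct bases for which these rates are necessary. The second upper bound also holds for partial random circulant matrices with an arbitrary set of rows.
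\end{abstract}

\section{Introduction}

Compressive Sensing (CS) recovers a sparse signal from far fewer linear measurements than the signal has entries. A standard sufficient condition for stable recovery is the Restricted Isometry Property (RIP). A dense sub-Gaussian matrix has the RIP for $S$-sparse signals of length $\tN$ with about $S\log(e\tN/S)$ rows, and no matrix does better~\cite{FR}. For the structured matrices imposed by acquisition hardware, the known guarantees usually contain several more logarithmic factors.

This paper determines which of those factors are needed for block diagonal matrices. Fix positive integers $J,M,N$, and write $\tM=JM$ and $\tN=JN$. A signal $x\in\mathbb C^{\tN}$ consists of $J$ blocks $x_j\in\mathbb C^N$, such as the data seen by $J$ sensors. Each block is measured by a matrix $\Phi_j\in\R^{M\times N}$:
\begin{equation}\label{eq:model}
\begin{bmatrix}y_1\\ \vdots\\ y_J\end{bmatrix}
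=\begin{bmatrix}\Phi_1&&\\&\ddots&\\&&\Phi_J\end{bmatrix}
\begin{bmatrix}x_1\\ \vdots\\ x_J\end{bmatrix}.
\end{equation}
In the terminology of Eftekhari, Yap, Rozell, and Wakin~\cite{EYRW}, the matrix is Distinct Block Diagonal (DBD) if the $\Phi_j$ are independent, and Repeated Block Diagonal (RBD) if they coincide.

Using the chaos inequality of Krahmer, Mendelson, and Rauhut~\cite{KMR}, the authors of~\cite{EYRW} established the RIP with distortion $\delta$ for both models when
\begin{equation}\label{eq:old}
\tM\gtrsim\delta^{-2}\kappa^2S\log^2S\log^2\tN ,
\end{equation}
where $\kappa$ is a coherence parameter. They left open whether the logarithms are necessary. Chun and Adcock~\cite{CA} found a smaller coherence parameter for DBD matrices, with the logarithmic factor $\log^2S\log\tN\log\tM$. Extensions treat group sparsity~\cite{KBM} and wider classes of distributions~\cite{CDD}. More is known for the related problem of sampling rows of a flat unitary matrix. There, Burstein, Iosevich, and Krause~\cite{BIK} recently lowered the rate $S\log^2S\log\tN$ of Haviv and Regev~\cite{HR} to $S\log S\log(\tN/S)$, matching a lower bound for Walsh matrices~\cite{BLLMR}. In all of these rates, the logarithm of the dimension is multiplied by a logarithm of the sparsity. We show that block diagonal matrices need no such product.

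Our proof takes from~\cite{BIK} the idea of charging all scales of approximation to one entropy potential. We use it in a variational form modeled on van Handel's interpolation method~\cite{vH}, and obtain a quadratic chaining estimate of the kind used in~\cite{GMPT}. Two further ideas lead to additive rates. First, orthogonality forces each basis vector to interact strongly with only a few others. Locating a group of interacting vectors costs $\log\tN$, and the remaining work takes place on a short list whose length does not depend on $\tN$. Second, we bound the chaos by arguments that need only the quadratic estimate, in place of the $\gamma_2$-functional of~\cite{KMR}.

\subsection{Definition of the RIP}

\begin{definition}
Let $U$ be a unitary $\tN\times\tN$ matrix, whose columns form the sparsity basis. For a matrix $B$ with $\tN$ columns, the restricted isometry constant is
\[
\delta_S(B,U):=\max\bigl\{\,\bigl|\|BUa\|^2-1\bigr| \;:\; a\in\mathbb C^{\tN},\ \|a\|=1,\ \|a\|_0\le S\,\bigr\},
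\]
where $\|a\|$ is the Euclidean norm and $\|a\|_0$ is the size of the support.
\end{definition}

\subsection{The RIP for Distinct Block Diagonal (DBD) Matrices}

At fixed distortion, our rate for DBD matrices is $\kappa^2S(\log\tN+\log S\log\log S)$. For frequency sparse signals $\kappa=1$. A DBD matrix then needs the same number of rows as a dense Gaussian matrix, up to a constant, whenever $\log S\lesssim\log\tN/\log\log\tN$. This holds even if each block has a single row. The term $\log S\log\log S$ is necessary for the Walsh basis.

\subsection{The RIP for Repeated Block Diagonal (RBD) Matrices}

For RBD matrices our rate is $\kappa^2S(\log\tN+\log^2S)$. The term $\log^2S$ is necessary for a basis built from Pauli matrices. Repeating a block therefore has a cost even when the coherence is as small as possible, a distinction that~\eqref{eq:old} does not detect.

\subsection{Outline}

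Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:main} states the upper and lower bounds. Section~\ref{sec:proofs} derives the upper bounds from three lemmas, and Section~\ref{sec:conclusion} lists what remains open. The appendices contain a Toolbox of standard facts and the proofs of the lemmas and lower bounds.

\section{Notation}\label{sec:notation}

The letters $c,C,C_1$ denote positive absolute constants, which may change between occurrences. We write $a\lesssim b$ for $a\le Cb$, and $\lesssim_\tau$ if the constant may depend on $\tau$. In the hypothesis of a theorem, $\gtrsim$ requires a sufficiently large constant.

An unmarked norm is the Euclidean norm of a vector or the spectral norm of a matrix. The Frobenius and Schatten norms are $\|\cdot\|_F$ and $\|\cdot\|_{S_p}$. We set $[n]=\{1,\dots,n\}$, and write $\#E$ and $1_E$ for the cardinality and indicator of a set. Minima $\wedge$, maxima $\vee$, positive parts, and products of vectors are taken entrywise. The vectors $g,g'$ are independent standard Gaussian vectors. The sub-Gaussian norm of a random variable $X$ is $\sup_{p\ge1}p^{-1/2}\|X\|_{L_p}$.

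\section{Main Results}\label{sec:main}

Let $\sqrt M\,\Phi\in\R^{M\times N}$ have i.i.d.\ entries with mean zero, variance one, and sub-Gaussian norm at most $\tau$. The DBD matrix $\Psi$ is obtained from~\eqref{eq:model} with independent copies of $\Phi$. The RBD matrix $\Xi$ is obtained with $\Phi_j=\Phi$ for all $j$. Throughout, $S\in[\tN]$ and $\delta,\eta\in(0,1)$.

\subsection{Measures of Coherence}

Let $U_1,\dots,U_J$ be the consecutive $N\times\tN$ row blocks of $U$, and put $X_i=[U_1e_i\ \cdots\ U_Je_i]$. Define
\[
\mu(U)=\sqrt{\tN}\max_{p,q}|U(p,q)|,\qquad
\nu(U)=\sqrt J\max_{i,j}\|U_je_i\|,\qquad
\gamma(U)=\sqrt J\max_i\|X_i\|.
\]
The bound~\eqref{eq:old} has $\kappa=\min(\sqrt J,\mu)$ for DBD matrices and $\kappa=\gamma$ for RBD matrices. The parameter $\nu$ is the one introduced in~\cite{CA}. The definitions give $1\le\nu\le\min(\sqrt J,\mu)$ and $\nu\le\gamma\le\sqrt J$.

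\subsection{The RIP for DBD Matrices}

\begin{thm}\label{thm:DBD}
If
\begin{equation}\label{eq:DBD}
\tM\gtrsim_\tau\delta^{-2}\nu^2(U)\,S\left[\log\frac{e\tN}{\eta}+\log\frac{eS}{\delta}\cdot\log\frac{e\log(eS)}{\delta}\right],
\end{equation}
then $\delta_S(\Psi,U)\le\delta$ with probability at least $1-\eta$. When $J\log^9(eJ)\le S$, the second term in the bracket may be omitted.
\end{thm}

To compare with~\cite{EYRW}, suppose that $S\ge2$ and $\tM\le\tN$. Then~\eqref{eq:old} implies~\eqref{eq:DBD} with $\eta=\tN^{-\log\tN\log^2S}$, which is the failure probability obtained there. For fixed $\delta$ and $\eta=1/\tN$, the saving over~\eqref{eq:old} is a factor of order at least $\log^2S\log\tN/\log\log S$ for large $S$.

\subsection{The RIP for RBD Matrices}

\subsubsection{Main Result for RBD Matrices}

\begin{thm}\label{thm:RBD}
If
\[
\tM\gtrsim_\tau\delta^{-2}\gamma^2(U)\,S\left[\log\frac{e\tN}{\eta}+\log^2\frac{eS}{\delta}\right],
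\]
then $\delta_S(\Xi,U)\le\delta$ with probability at least $1-\eta$.
\end{thm}

For bounded $\gamma$ and fixed $\delta$, this is the rate of a dense Gaussian matrix whenever $\log^2S\lesssim\log\tN$.

\subsubsection{The RIP for Partial Random Circulant Matrices}

\begin{cor}\label{cor:circ}
Let $(\xi_i)_{i\in\mathbb Z_P}$ be i.i.d.\ with mean zero, variance one, and sub-Gaussian norm at most $\tau$. Fix any $\mathcal I\subset\mathbb Z_P$ of size $J$, and let $\Upsilon=J^{-1/2}(\xi_{j-i})_{j\in\mathcal I,\,i\in\mathbb Z_P}$. If
\[
J\gtrsim_\tau\delta^{-2}S\left[\log(eP/\eta)+\log^2(eS/\delta)\right],
\]
then $\delta_S(\Upsilon,I_P)\le\delta$ with probability at least $1-\eta$.
\end{cor}

The earlier RIP rates are $S\log^2S\log^2P$ for a fixed $\mathcal I$~\cite{KMR}, and $S\log^2S\log P$ for a random $\mathcal I$ and a bounded generator~\cite{HPX}. For random $\mathcal I$ and $S\lesssim\sqrt{P/\log P}$, the rate $S\log(eP/S)$ is known for the robust null space property, which is weaker than the RIP~\cite{MRW}.

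\subsection{Optimality of the Measurement Rates}

\begin{thm}\label{thm:lower}
Let $M=1$ and let $\Phi$ be Gaussian. Suppose that $S\ge2$, $\kappa^2\ge1$, and $J\le N$ are powers of two, and that $r:=\tM/(\kappa^2S)\gtrsim1$. There are orthobases $U,U'$ with $\mu(U)=\nu(U)=\gamma(U')=\kappa$ such that each of the following holds with probability at least $c$:
\[
\delta_S^2(\Psi,U)\gtrsim1\wedge\frac{\log\tN+\log S\log r}{r},\qquad
\delta_S^2(\Xi,U')\gtrsim1\wedge\frac{\log\tN+\log S\log(rS)}{r}.
\]
\end{thm}

Suppose that in one of these examples $\delta_S\le\delta$ with probability greater than $1-c$, where $\delta$ is below a small absolute constant. Then $r\gtrsim\delta^{-2}\log S$. Substituting this back, we find that $\tM/(\delta^{-2}\kappa^2S)$ is at least a constant times
\[
\log\tN+\log S\,\log\frac{\log S}{\delta}\quad\text{(DBD)},\qquad
\log\tN+\log S\,\log\frac S\delta\quad\text{(RBD)}.
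\]
Thus, for small fixed $\eta$ and $1/S\le\delta\le c$, the rates in Theorems~\ref{thm:DBD} and~\ref{thm:RBD} are attained up to constants.

\section{Proofs of Theorems~\ref{thm:DBD} and~\ref{thm:RBD}}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:prelim}

Let $\xi$ list the independent entries of the blocks, scaled to have variance one. In both models the measurements of $Ua$ equal $\sum_ia_iV_i\xi$ for deterministic matrices $V_i$. For DBD matrices, the row of $V_i$ that corresponds to row $t$ of $\Phi_j$ contains $M^{-1/2}(U_je_i)^T$ in the $N$ positions occupied by that row of $\Phi_j$ in $\xi$. For RBD matrices, $V_i=M^{-1/2}I_M\otimes X_i^T$ after reordering the rows. With $\kappa=\nu$ or $\kappa=\gamma$, respectively,
\begin{equation}\label{eq:V}
\Bigl\|\sum_ia_iV_i\Bigr\|_F=\|a\|,\qquad\|V_i\|\le\rho:=\kappa/\sqrt{\tM}.
\end{equation}

We pass to real matrices and nonnegative coefficients. Set
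\[
n=4\tN,\qquad s=2S,\qquad m=2/\rho^2,\qquad r=m/s=\tM/(\kappa^2S),\qquad\ell=\log(e^4m).
\]
Let $A_1,\dots,A_n$ be either the real parts or the imaginary parts of the matrices $\omega V_i/\rho$, where $\omega\in\{\pm1,\pm\mathrm i\}$. Write $A(\alpha)=\sum_i\alpha_iA_i$ for $\alpha\in\R^n$. Both families satisfy
\begin{equation}\label{eq:H}
\|A_i\|\le1,\qquad\|A(\alpha)\|_F^2\le m\|\alpha\|^2,\qquad\sum_i\ip{A_i}{Y}^2\le m\|Y\|_F^2
\end{equation}
for all $\alpha$ and all real matrices $Y$. The third inequality is the dual of the second.

For each support of size $S$, take a $1/4$-net of the complex unit sphere with at most $9^{2S}$ points. Then $\delta_S$ is at most twice the largest deviation at a net point. Represent each net point by the positive and negative parts of its real and imaginary parts, and divide by $\sqrt s$. This gives a set
\[
T\subset\Omega:=\{\alpha\in\R^n:\alpha\ge0,\ \|\alpha\|_1\le1,\ \|\alpha\|^2\le1/s\},\qquad\log\#T\le3s\log n,
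\]
for which
\begin{equation}\label{eq:reduce}
\delta_S\le\frac4r\sum_{\text{two families}}\ \max_{\alpha\in T}\bigl|\|A(\alpha)\xi\|^2-\|A(\alpha)\|_F^2\bigr|.
\end{equation}
From now on we fix one family. On $\Omega$ we have $\|A(\alpha)\|\le1$ and $\|A(\alpha)\|_F^2\le r$.

The DBD families are \emph{split}: there are disjoint sets of columns, one for each row index $j$, such that row $j$ of every $A_i$ is supported in the $j$th set. We denote row $j$ of $A(\alpha)$ by $u_j(\alpha)$. In the split case $\|A(\alpha)\|=\max_j\|u_j(\alpha)\|$. In the \emph{general} case, which covers RBD matrices, we assume only~\eqref{eq:H}. Put
\[
\Lambda=m\ell^9\quad\text{(split case)},\qquad\Lambda=100s^6m^3\quad\text{(general case)}.
\]

Let $\cN(Q,\epsilon)$ be the least number of balls of radius $\epsilon$, in the seminorm $\|A(\cdot)\|$ and with arbitrary centers, that cover $Q$. Write $\cN_k(Q)=\cN(Q,2^{-k-1})$. Our main geometric estimate is proved in Appendix~\ref{app:entropy}.

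\begin{lemma}\label{lem:entropy}
The set $T$ is a union of at most $s^C$ classes $T'$, each satisfying
\[
\sum_{k\ge0}4^{-k}\log\cN_k(T')\lesssim L_0:=\log n+\ell\log(e+\Lambda/s).
\]
\end{lemma}

In the next two subsections, $T'\subset T$ and $L$ satisfy
\begin{equation}\label{eq:L}
\log n\le L\le r,\qquad\sum_{k\ge0}4^{-k}\log\cN_k(T')\lesssim L.
\end{equation}
We will divide $T'$ into at most $16s$ further classes, again called $T'$, and prove for each that
\begin{equation}\label{eq:goal}
\cZ(T'):=\E\max_{\alpha\in T'}\bigl|\ip{A(\alpha)g}{A(\alpha)g'}\bigr|\lesssim\sqrt{rL}.
\end{equation}

Let $K\ge1$ be the least integer with $4^K\ge s$. Common refinements of the covers in~\eqref{eq:L} give nested partitions $\cP_k$ of $T'$, for $0\le k<K$, whose cells have diameter at most $2^{-k}$. For $k\ge K$, let $\cP_k$ consist of singletons. Since $4^{-K}\log\#T\le3\log n$,
\begin{equation}\label{eq:nk}
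\sum_{k\ge0}4^{-k}n_k\lesssim L,\qquad\text{where }n_k:=\log\#\cP_k+k+1.
\end{equation}
The labels (T1)--(T4) below refer to the Toolbox in Appendix~\ref{app:toolbox}.

\subsection{Calculating $\cZ(T')$ for DBD Matrices}\label{sec:split}

In the split case, different rows use different Gaussian variables, so we can expose the rows in stages. This yields the following lemma, proved in Appendix~\ref{app:expose}.

\begin{lemma}\label{lem:expose}
Suppose the family is split. Let $\Theta$ be a finite set of tuples $(\alpha,y_0,z_0,\dots,y_K,z_K)$ with $\alpha,z_k\in\R^n$. Assume that in each tuple the vectors $y_k$ have disjoint supports and
\[
\|\alpha\|_1\le1,\qquad\sum_k\|y_k\|^2\le Y^2,\qquad\|A(\alpha-z_k)^Ty_k\|\le\sigma2^{-k}\|y_k\|.
\]
If $(y_k,z_k)$ takes at most $e^{w_k}$ values on $\Theta$, then
\[
\E\max_\Theta\Bigl|\sum_k\ip{y_k}{A(\alpha-z_k)g}\Bigr|\lesssim Y\Bigl(\log n+\sigma^2K+\sigma^2\sum_k4^{-k}w_k\Bigr)^{1/2}.
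\]
\end{lemma}

Choose a point in each cell, and let $\pi_k\alpha$ be the point chosen in the cell of $\cP_k$ containing $\alpha$. We sort the rows by size. For $k<K$, let $\cJ_k=\cJ_k(\alpha)$ consist of the rows $j$ for which $k$ is the first index with $\|u_j(\pi_k\alpha)\|>2\cdot2^{-k}$. Let $\cJ_K$ contain the other rows. The set $\cJ_k$ depends only on the cell of $\alpha$ in $\cP_k$. For $j\in\cJ_k$, the triangle inequality gives $\|u_j(\alpha)\|\le6\cdot2^{-k}$, and also $\|u_j(\alpha)\|\ge2^{-k}$ if $k<K$. Hence
\begin{equation}\label{eq:rows}
\sum_{k<K}4^{-k}\#\cJ_k\le\|A(\alpha)\|_F^2\le r.
\end{equation}
Dividing $T'$ by (T1), we may assume that $\#\cJ_k\le4^kr_k$ for $k<K$, with fixed numbers $r_k$ of sum at most $2r$.

Let $P_k$ be the coordinate projection onto $\cJ_k$. Put $z_{k,0}=0$ and $z_{k,d}=\pi_{k+d-1}\alpha$ for $d\ge1$. Define matrices, depending on $\alpha$, by
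\[
R_d=\sum_{k=0}^KP_kA(\alpha-z_{k,d}),\qquad Q_d=R_d-R_{d+1}.
\]
Then $R_0=A(\alpha)$, and $P_KR_d=0$ for $d\ge1$. Using~\eqref{eq:rows}, we get
\[
\|P_kR_d\|\le6\cdot2^{-k-d},\qquad\|R_d\|_F\le2\cdot2^{-d}\sqrt r.
\]
Let $D\ge1$ be the least positive integer with $4^{-D}r\le L$. Telescoping gives
\begin{equation}\label{eq:tele}
\ip{A(\alpha)g}{A(\alpha)g'}=\sum_{d<D}\bigl(\ip{Q_dg'}{R_dg}+\ip{Q_dg}{R_{d+1}g'}\bigr)+\ip{R_Dg}{R_Dg'}.
\end{equation}

Fix $d<D$. The matrix $P_kQ_d=P_kA(z_{k,d+1}-z_{k,d})$ depends only on the cell of $\alpha$ in $\cP_{k+d}$. By (T3), simultaneously for all $k$ and $\alpha$,
\[
\|P_kQ_dg'\|\le\|P_kQ_d\|_F+C\zeta2^{-k-d}\sqrt{n_{k+d}}.
\]
Summing the squares over $k$ and using~\eqref{eq:nk} and the choice of $D$, we obtain
\[
\E\max_\alpha\|Q_dg'\|\lesssim2^{-d}\sqrt r+\sqrt L\lesssim2^{-d}\sqrt r.
\]
Now condition on $g'$. Apply Lemma~\ref{lem:expose} with $y_k=P_kQ_dg'$, $z_k=z_{k,d}$, $Y=\max_\alpha\|Q_dg'\|$, $\sigma=6\cdot2^{-d}$, and $w_k=n_{k+d}$. As $K\lesssim\log n$, the result is
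\[
\E\max_\alpha|\ip{Q_dg'}{R_dg}|\lesssim2^{-d}\sqrt{rL}.
\]
The same argument, with $z_k=z_{k,d+1}$ and with $g,g'$ exchanged, bounds $\ip{Q_dg}{R_{d+1}g'}$. The sum over $d$ in~\eqref{eq:tele} therefore contributes at most $C\sqrt{rL}$.

For the last term, fix a $1/2$-net of size at most $5^{\#\cJ}$ in the unit sphere of each coordinate subspace $\R^{\cJ}$. Suppose $v=R_Dg\ne0$. Round the numbers $\|P_kv\|^2/\|v\|^2$ up to $\theta_k^2$ by (T1). For $k<K$, let $y_k$ be $\theta_k$ times a net point of $\R^{\cJ_k}$ whose inner product with $v$ is at least $\|P_kv\|/2$. Take $y_k=0$ if $k=K$ or $\cJ_k$ is empty. Then
\[
\sum_k\|y_k\|^2\le2,\qquad\sum_k\ip{y_k}{v}\ge\|v\|/2.
\]
Apply Lemma~\ref{lem:expose} to the set of all tuples of this form, with $z_k=z_{k,D}$, $\sigma=6\cdot2^{-D}$, and
\[
w_k=n_{k+D}+\log(2K+2)+4^kr_k\log5,\qquad r_K:=0.
\]
It gives $\E\max_\alpha\|R_Dg\|\lesssim(L+4^{-D}r)^{1/2}\lesssim\sqrt L$. By the Cauchy--Schwarz inequality and the independence of $g$ and $g'$, the last term of~\eqref{eq:tele} contributes at most $CL\le C\sqrt{rL}$. This proves~\eqref{eq:goal} in the split case.

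\subsection{Calculating $\cZ(T')$ for RBD Matrices}\label{sec:general}

In this subsection we also assume $L\ge\ell^2$. Note that $s\le m$, because $r\ge L\ge1$. For a set of ``centers'' $\cC\subset[n]$, define the neighborhood
\[
\Gamma(\cC)=\bigl\{i\in[n]:\|A_a^TA_iA_b^T\|>1/(10s^2)\text{ for some }a,b\in\cC\bigr\}.
\]
The next lemma, proved in Appendix~\ref{app:nbhd}, says that deleting one small neighborhood leaves a small spectral norm.

\begin{lemma}\label{lem:nbhd}
Assume~\eqref{eq:H}. Let $\beta\ge0$, $\|\beta\|_1\le1$, and $\lambda\ge1/s$. There is a set $\cC$ with
\[
\#\cC\le\|\beta1_{\Gamma(\cC)}\|_1/\lambda,\qquad\#\Gamma(\cC)\le100s^6m^3,
\]
such that $\|A(\beta1_F)\|^2\le808\lambda\|\beta1_F\|_1$ for every $F$ disjoint from $\Gamma(\cC)$.
\end{lemma}

Given $\alpha\in T'$, apply the lemma for $k=0,\dots,K-1$ in turn, with $\lambda=4^{-k}$, to the part of $\alpha$ not yet removed. Let $\cC_k$ be the resulting set of centers, and remove the part $\alpha^k$ that lies in $\Gamma(\cC_k)$. Call the final remainder $\alpha^K$, and write $\alpha^{\le k}=\alpha^0+\dots+\alpha^k$. Dividing $T'$ by (T1), we may assume that $\|\alpha^k\|_1\le\mu_k$, with fixed numbers $\mu_k$ of sum at most $2$. For $k<K$ we then have
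\begin{equation}\label{eq:layers}
\#\cC_k\le4^k\mu_k,\qquad\|A(\alpha-\alpha^{\le k})\|\lesssim2^{-k},\qquad\|A(\alpha^{k+1})\|\lesssim2^{-k}\sqrt{\mu_{k+1}}.
\end{equation}
Refine $\cP_k$ so that $\cC_0,\dots,\cC_k$ are constant on its cells. There are at most $(n+1)^{4^k\mu_k}$ choices of $\cC_k$, so~\eqref{eq:nk} still holds.

Let $B_k=B_k(\alpha)$ be the matrix of least Frobenius norm in the convex hull of $A(P)$, where $P\in\cP_k$ contains $\alpha$. Set $B_{-1}=0$, $\Delta_k=B_k-B_{k-1}$, and $\bar B_k=(B_k+B_{k-1})/2$. Then $B_K=A(\alpha)$. The convex hulls are nested, so minimality gives $\ip{B_{k-1}}{\Delta_k}\ge0$, that is, $\|\Delta_k\|_F^2\le\|B_k\|_F^2-\|B_{k-1}\|_F^2$. Consequently,
\begin{equation}\label{eq:Delta}
\sum_{k=0}^K\|\Delta_k\|_F^2\le r,\qquad\|\Delta_k\|+\|A(\alpha)-\bar B_k\|\lesssim2^{-k}.
\end{equation}
Write $y_k=\Delta_kg'$. Expanding $A(\alpha)=\sum_k\Delta_k$ shows that $\ip{A(\alpha)g}{A(\alpha)g'}=X_\alpha(g,g')+X_\alpha(g',g)$, where
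\begin{align}
X_\alpha(g,g')&=\sum_{k=0}^K\ip{y_k}{(A(\alpha)-\bar B_k)g}\nonumber\\
&=\sum_{k=0}^K\ip{y_k}{(A(\alpha^{\le k})-\bar B_k)g}+\sum_{k=0}^{K-1}\ip{B_kg'}{A(\alpha^{k+1})g}.\label{eq:X}
\end{align}

Condition on $g'$, and fix $P\in\cP_k$. The objects $y_k$, $B_k$, and $\bar B_k$ are constant on $P$. For each sum in~\eqref{eq:X}, consider the largest absolute value of its $k$th term over $\alpha\in P$, as a function of $g$.

In the first sum, if $k<K$, all the vectors $\alpha^{\le k}$ lie in the $\ell_1$ ball of a fixed set of at most $K\Lambda$ coordinates. If $k=K$, the cell is a singleton. Since $\log(K\Lambda)\lesssim\ell$, the mean is at most $C\|y_k\|\sqrt\ell$. By~\eqref{eq:layers} and~\eqref{eq:Delta}, the Lipschitz constant is at most $C2^{-k}\|y_k\|$. In the second sum, the mean is at most $C\|B_kg'\|\mu_{k+1}\sqrt{\log n}$, and the Lipschitz constant is at most $C\|B_kg'\|2^{-k}\sqrt{\mu_{k+1}}$.

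Put $Y=\max_\alpha(\sum_k\|y_k\|^2)^{1/2}$ and $W=\max_\alpha\|A(\alpha)g'\|$, so that $\|B_kg'\|\le W$. By (T3), the Cauchy--Schwarz inequality, and $K\lesssim\ell$, every $\alpha\in T'$ satisfies
\begin{align*}
|X_\alpha|&\lesssim\sum_k\|y_k\|\bigl(\sqrt\ell+\zeta2^{-k}\sqrt{n_k}\bigr)+W\sum_{k<K}\bigl(\mu_{k+1}\sqrt{\log n}+\zeta2^{-k}\sqrt{\mu_{k+1}n_k}\bigr)\\
&\lesssim(1+\zeta)(Y+W)\sqrt L,
\end{align*}
where $\E[\zeta\mid g']\lesssim1$. Applying (T3) to the functions $\|\Delta_kg'\|$ and using~\eqref{eq:Delta} gives $\E Y\lesssim\sqrt r+\sqrt L$. Also, (T4) with $\xi=g'$ and $p=1$ gives
\begin{equation}\label{eq:W}
\E W^2\le r+C\cZ(T').
\end{equation}
Hence $\cZ(T')\lesssim\sqrt L\bigl(\sqrt r+\sqrt{\cZ(T')}\bigr)$. Since $L\le r$, this implies~\eqref{eq:goal}.

\subsection{Denouement}

Take $L=L_0$ for DBD matrices and $L=\log n+\ell^2$ for RBD matrices. Suppose for the moment that $L':=L+\log(1/\eta)\le r$. Then $s\le m$ and $L_0\lesssim L$ in both cases. By Lemma~\ref{lem:entropy} and the last two subsections, $T$ is a union of at most $s^C$ classes satisfying~\eqref{eq:goal}.

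On each class, apply (T4) to the matrices $B=A(\alpha)^TA(\alpha)$. We have $\|B\|\le1$. The bound~\eqref{eq:W} holds for either model and gives $\E\max\|Bg\|\lesssim\sqrt r$. Thus
\[
\Bigl\|\max_{\alpha\in T'}\bigl|\|A(\alpha)\xi\|^2-\|A(\alpha)\|_F^2\bigr|\Bigr\|_{L_p}\lesssim_\tau\sqrt{rL}+\sqrt{rp}+p.
\]
Choose $p=\log(2s^C/\eta)\lesssim L'$. Markov's inequality, a union bound over the classes of both families, and~\eqref{eq:reduce} show that
\begin{equation}\label{eq:final}
\delta_S\lesssim_\tau\sqrt{L'/r}\qquad\text{with probability at least }1-\eta.
\end{equation}

It remains to check the parameters. Let $L_*$ be the bracket in the theorem under consideration, and put $u=\log(eS/\delta)\le L_*$ and $x=\delta^2r$. The hypothesis says that $x/L_*$ exceeds a large constant depending on $\tau$. We have $\ell\lesssim u+\log x\lesssim x$. For RBD matrices it follows that $L'\lesssim L_*+\log^2x$. For DBD matrices, $\Lambda/s=r\ell^9$, so
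\[
L'\lesssim\log(n/\eta)+(u+\log x)\bigl(\log(1/\delta)+\log x\bigr)\lesssim L_*+u\log x+\log^2x.
\]
Here $u\log x\le u\log u+\sqrt{ux}$, and $u\log u\le L_*$ because $u\le\log(eS)/\delta$. In both cases, therefore, $L'\lesssim\sqrt{L_*x}$, that is,
\[
L'/r\lesssim\delta^2\sqrt{L_*/x}.
\]
This justifies the assumption $L'\le r$, and~\eqref{eq:final} gives $\delta_S\le\delta$.

For the last sentence of Theorem~\ref{thm:DBD}, observe that the seminorm $\|A(\cdot)\|$ does not depend on $M$. We may therefore apply Lemma~\ref{lem:entropy} to the family with $M=1$, for which $m\le2J$. If $J\log^9(eJ)\le S$, that family has $\Lambda\lesssim s$ and $L_0\lesssim\log n$. Section~\ref{sec:split} and~\eqref{eq:final} then apply to the original family with $L=\log n$. This completes the proofs of both theorems.

The RBD argument used nothing about the $V_i$ beyond~\eqref{eq:V}. For Corollary~\ref{cor:circ}, let $V_i$ have the entry $J^{-1/2}$ at the positions $(j,j-i)$, $j\in\mathcal I$, and zeros elsewhere. These $P$ matrices satisfy~\eqref{eq:V} with $\rho=J^{-1/2}$, and the corollary follows. \qed

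\section{Conclusion}\label{sec:conclusion}

We have determined, up to constants, the number of measurements that DBD and RBD matrices need for the RIP in the worst case over bases of a given coherence. The dimension enters through a single logarithm. At fixed distortion, the block structure adds $\log S\log\log S$ to that logarithm when the blocks are independent, and $\log^2S$ when they are repeated.

Two questions remain. Our upper and lower bounds can differ when $\delta$ is smaller than every fixed power of $1/S$. Also, the lower bounds use single-row blocks and bases that are rich in binary subspaces. They do not decide whether the additional terms are needed for a particular basis, such as the Fourier basis, or for circulant matrices.

\appendix

\section{Toolbox}\label{app:toolbox}

\paragraph{(T1) Rounding.} Let $x_0,\dots,x_K\ge0$ have sum at most $X>0$. Round each up to a positive multiple of $X/(K+1)$. The new sum is at most $2X$, and there are at most $\binom{2K+2}{K+1}\le4^{K+1}\le16s$ possible outcomes.

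\paragraph{(T2) Gaussian concentration.} If $F$ is $\sigma$-Lipschitz, then $\E e^{t(F(g)-\E F(g))}\le e^{t^2\sigma^2/2}$ for all real $t$. Hence $\|F(g)-\E F(g)\|_{L_p}\lesssim\sigma\sqrt p$. For $R$ such functions, $\E\max_aF_a\le\max_a\E F_a+\sigma\sqrt{2\log R}$.

\paragraph{(T3) Concentration over all cells.} Suppose $F_{k,P}$ is $\sigma_{k,P}$-Lipschitz for each $k\ge0$ and $P\in\cP_k$. Then there is a random variable $\zeta\ge0$ with $\E\zeta\lesssim1$ such that
\[
F_{k,P}(g)\le\E F_{k,P}(g)+\zeta\sigma_{k,P}\sqrt{n_k}\qquad\text{for all }k,P.
\]
Indeed, the least such $\zeta$ exceeds $t\ge2$ with probability at most $\sum_k\#\cP_k\,e^{-t^2n_k/2}\lesssim e^{-t^2/4}$.

\paragraph{(T4) Comparison of chaoses.} Let $B$ range over a finite set of real symmetric matrices. Let $\xi$ have independent entries with mean zero, variance one, and sub-Gaussian norm at most $\tau$. For $p\ge1$,
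\begin{align*}
\bigl\|\max_B|\xi^TB\xi-\operatorname{tr}B|\bigr\|_{L_p}&\lesssim_\tau\bigl\|\max_B|g^TBg'|\bigr\|_{L_p}\\
&\lesssim\E\max_B|g^TBg'|+\sqrt p\,\E\max_B\|Bg\|+p\max_B\|B\|.
\end{align*}
We include the standard argument, a version of which appears in~\cite{KMR}. It uses the following comparison principle~\cite[Lemma 4.6]{LT}. If $(a_i)$ and $(b_i)$ are sequences of independent symmetric variables with $\mathbb P(|a_i|>t)\le C\,\mathbb P(|b_i|>t)$ for all $i$ and $t>0$, then the $L_p$ norm of $\sum a_ix_i$ is at most $C$ times that of $\sum b_ix_i$, for vectors $x_i$ in any normed space.

For the off-diagonal part of the quadratic form, decouple~\cite[Theorem 3.1.1]{dlPG}, symmetrize, and apply this principle to replace each copy of $\xi$ by a Gaussian vector. For the diagonal part $\sum_iB_{ii}(\xi_i^2-1)$, symmetrize and compare with a multiple of $g_ig_i'$. This is allowed because $\xi_i^2$ has an exponential tail and $\mathbb P(|g_ig_i'|>t)\ge ce^{-2t}$. The diagonal part of $g^TBg'$ is the average of $g^TBg'$ over common sign changes of the coordinates of $g$ and $g'$. By Jensen's inequality and the triangle inequality, both Gaussian parts are therefore controlled by the full form. This proves the first bound.

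For the second bound, apply (T2) in $g$, with Lipschitz constant $\max_B\|Bg'\|$. Then apply (T2) in $g'$ to $\max_B\|Bg'\|$ and to $\E_g\max_B|g^TBg'|$. Their Lipschitz constants are at most $\max_B\|B\|$ and $\E\max_B\|Bg\|$, respectively.

\paragraph{(T5) Schatten norms.} For $p\ge2$, the class $S_p$ has type $2$ with constant $O(\sqrt p)$~\cite{TJ}. By symmetrization, independent centered random matrices satisfy $\E\|\sum_iY_i\|_{S_p}^2\lesssim p\sum_i\E\|Y_i\|_{S_p}^2$.

\paragraph{(T6) Lower estimates.} If $v_1,\dots,v_R$ have pairwise distances at least $\epsilon$, Sudakov's inequality states that $\E\max_a\ip{v_a}{g}\gtrsim\epsilon\sqrt{\log R}$. If $X$ is a seminorm of a vector-valued polynomial of degree two in $g$, then $\|X\|_{L_2}\lesssim\E X$. Both facts are in~\cite[Chapter 3]{LT}. By the Paley--Zygmund inequality, the second implies $\mathbb P(X\ge\E X/2)\ge c$.

\section{Proof of Lemma~\ref{lem:entropy}}\label{app:entropy}

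For $x,y\ge0$ put $\kl(y,x)=y\log(y/x)-y+x$, with the usual conventions at zero. For nonnegative vectors put $\KL(q,p)=\sum_i\kl(q_i,p_i)$. Also define $\Sigma(q)=\sum_iq_iA_i^TA_i$. The following covering estimate is proved in Appendix~\ref{app:KL}.

\begin{lemma}\label{lem:KL}
Let $p\ge0$ and $h,\epsilon>0$. Let $Q$ be a set of vectors $q\ge0$ with $\KL(q,p)\le h$.
\begin{itemize}
\item[(a)] If $\|q\|_1\le3$ on $Q$, then $\log\cN(Q,\epsilon)\lesssim1+\ell h/\epsilon^2$.
\item[(b)] If the family is split, and $\|q\|_1\le1$ and $\|\Sigma(q)\|\le2(\epsilon^2\vee\ell^{-3})$ on $Q$, then $\log\cN(Q,2\epsilon)\lesssim1+h/\epsilon^2$.
\end{itemize}
\end{lemma}

\paragraph{Step 1: The potential.} Put $x_0=1/\Lambda$ and $b=\log n+\ell$. Define
\[
\phi(x)=\kl(x\wedge x_0,x_0)+\ell\,\kl(x\vee x_0,x_0)+b\,(x-x_0)_+,\qquad\cE(q)=\sum_i\phi(q_i).
\]
Each of the three summands of $\phi$ is continuous and convex on $[0,\infty)$. The factor $\ell$ from Lemma~\ref{lem:KL}(a) is charged only above $x_0$, and the corner at $x_0$ will pay for locating new large coordinates. We have
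\[
x\log x-x\le\phi(x)-x_0\le\ell x\log(1+\Lambda x)+bx.
\]
For $q\in\Omega$, Jensen's inequality gives $\sum_iq_i\log q_i\ge-\log n-1$ and $\sum_iq_i\log(1+\Lambda q_i)\le\log(1+\Lambda/s)$. So $\cE(\Omega)$ lies in an interval of length $H:=CL_0$.

Suppose that $p$ minimizes $\cE$ on a convex subset of $\Omega$ containing $q$, and that $\cE(q)-\cE(p)\le h$. We claim that
\begin{equation}\label{eq:three}
\KL(q\wedge x_0,p\wedge x_0)+\ell\,\KL(q\vee x_0,p\vee x_0)+b\|\beta\|_1\le h,\qquad\beta:=(q-x_0)_+1_{\{p<x_0\}}.
\end{equation}
The one-sided derivative of $\cE$ at $p$ in the direction $q-p$ is nonnegative. In particular, $p_i=0$ forces $q_i=0$. It also follows that the first-order Taylor remainders of $\phi$ from $p_i$ to $q_i$ have sum at most $h$. Now $\kl(y,x)$ is the integral of $|y-t|/t$ over the interval between $x$ and $y$. The first two summands of $\phi$ are $C^1$ on $(0,\infty)$, with second derivatives $1_{\{t<x_0\}}/t$ and $\ell\,1_{\{t>x_0\}}/t$. Their remainders are thus at least $\kl(q_i\wedge x_0,p_i\wedge x_0)$ and $\ell\,\kl(q_i\vee x_0,p_i\vee x_0)$. The remainder of the third summand is at least $b\beta_i$. This proves~\eqref{eq:three}.

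\paragraph{Step 2: A local cover.} Fix $p\in\Omega$ and $h>0$, and let $Q$ be the set of $q\in\Omega$ satisfying~\eqref{eq:three}. We show that, for some $C_1\ge1$,
\begin{equation}\label{eq:local}
\log\cN(Q,C_1\epsilon)\lesssim1+h/\epsilon^2\qquad\text{whenever }\epsilon^2\ge1/s.
\end{equation}
We first attach to each $q\in Q$ a set $\Gamma$ of at most $\Lambda$ coordinates. Note that $\|\beta\|_1\le1\wedge(h/b)$.

In the general case, apply Lemma~\ref{lem:nbhd} to $\beta$ with $\lambda=\epsilon^2$, and take $\Gamma=\Gamma(\cC)$. Since $\#\cC\le h/(b\epsilon^2)$, there are at most $\exp(Ch/\epsilon^2)$ possibilities for $\Gamma$. Moreover,
\begin{equation}\label{eq:genrest}
\|A(\beta1_{\Gamma^c})\|^2\le808\epsilon^2,\qquad\|A(q\wedge x_0)\|^2\le m\|q\wedge x_0\|^2\le mx_0\le\epsilon^2.
\end{equation}

In the split case, write $u_{ji}=u_j(e_i)$ and $\Gamma_{ji}=\{i':|\ip{u_{ji}}{u_{ji'}}|>\ell^{-3}\}$. By~\eqref{eq:H}, each of these sets has at most $m\ell^6$ elements. At most $nm\ell^6$ of them are nonempty, since this requires $\|u_{ji}\|>\ell^{-3}$. Put $\lambda=\epsilon^2\vee\ell^{-3}$. As long as some $\Gamma_{ji}$ carries more than $\lambda$ of the remaining mass of $\beta$, delete its coordinates. The process stops after at most $\min\{\ell^3,h/(b\epsilon^2)\}$ steps. The set $\Gamma$ of deleted coordinates thus has size at most $\Lambda$, and again there are at most $\exp(Ch/\epsilon^2)$ possibilities for it.

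Let $\beta'=\beta1_{\Gamma^c}$. The matrix $\Sigma(\beta')$ is block diagonal with blocks $\sum_i\beta_i'u_{ji}u_{ji}^T$. The $j$th block has the same nonzero eigenvalues as the matrix $(\ip{u_{ji}}{u_{ji'}}\beta'_{i'})_{i,i'}$, whose absolute row sums are at most $\lambda+\ell^{-3}$. Also,~\eqref{eq:H} gives $\|\sum_iu_{ji}u_{ji}^T\|\le m$ for each $j$. Therefore
\begin{equation}\label{eq:splitrest}
\|\Sigma(\beta1_{\Gamma^c})\|\le2\lambda,\qquad\|\Sigma(q\wedge x_0)\|\le mx_0\le\lambda.
\end{equation}

In either case, now fix $\Gamma$ and consider the vectors $q$ attached to it. The set $E=\Gamma\cup\{i:p_i\ge x_0\}$ has at most $2\Lambda$ elements, and
\[
q+x_01_E=(q\vee x_0)1_E+(q\wedge x_0)+\beta1_{\Gamma^c}.
\]
It suffices to cover the possible values of each term on the right, at radius $C\epsilon$, with $\exp(C+Ch/\epsilon^2)$ balls. The first term has $\ell_1$ norm at most $3$ and divergence at most $h/\ell$ from $(p\vee x_0)1_E$, so Lemma~\ref{lem:KL}(a) applies. In the general case,~\eqref{eq:genrest} covers each of the other two terms with one ball. In the split case, we use~\eqref{eq:splitrest} and Lemma~\ref{lem:KL}(b). The second term has divergence at most $h$ from $p\wedge x_0$. The third has $\ell_1$ norm at most $h/b$, so its divergence from the constant vector with entries $h/(bn)$ is at most $(h/b)(\log n+1)\le h$. This proves~\eqref{eq:local}.

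\paragraph{Step 3: Summing over scales.} For $\alpha\in T$ and $-2\le k\le K+3$, define
\[
F_k(\alpha)=\min\{\cE(q):q\in\Omega,\ \|A(q-\alpha)\|\le2^{-k}\}.
\]
This is nondecreasing in $k$. Cut the interval from Step~1 into $K$ equal parts, and classify $\alpha$ by the parts containing its values $F_k(\alpha)$. By monotonicity there are at most $2^{2K+5}\le s^C$ classes. On a class $T'$ we have $f_k\le F_k(\alpha)\le f_k+H/K$ for a fixed nondecreasing sequence $(f_k)$ in that interval. Put
\[
h_k=f_{k+3}-f_{k-1}+H/K,\qquad\text{so that}\qquad\sum_{k=-1}^Kh_k\le7H.
\]

Let $k\ge-1$ be such that $\epsilon:=2^{-k-3}/C_1$ satisfies $\epsilon^2\ge1/s$. In particular $k\le K$. Let $P\subset T'$ have diameter at most $2^{-k}$, and fix $\alpha_0\in P$. Let $p$ attain $F_{k-1}(\alpha_0)$, and for $\alpha\in P$ let $q_\alpha$ attain $F_{k+3}(\alpha)$. Since $\|A(q_\alpha-\alpha_0)\|\le2^{-k+1}$, the vector $q_\alpha$ belongs to the convex set on which $p$ minimizes $\cE$. Hence~\eqref{eq:three} holds with $h=h_k$. By~\eqref{eq:local}, the vectors $q_\alpha$ are covered by $\exp(C+C4^kh_k)$ balls of radius $2^{-k-3}$. Doubling the radii covers $P$. Thus
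\[
\log\cN_{k+1}(T')\le\log\cN_k(T')+C(1+4^kh_k),\qquad\cN_{-1}(T')=1.
\]
Iterating and summing geometric series, we see that these scales contribute at most $C(1+\sum_kh_k)\lesssim L_0$ to $\sum_k4^{-k}\log\cN_k(T')$. All other scales have $4^{-k}\lesssim1/s$, and together contribute at most $Cs^{-1}\log\#T\lesssim\log n$. \qed

\section{Proof of Lemma~\ref{lem:expose}}\label{app:expose}

The hypotheses are unchanged if every $y_k$ is negated. Adding these tuples changes $w_k$ by at most $\log2$, so we may drop the absolute value. Each sum $\sum_k\ip{y_k}{A(\alpha-z_k)g}$ is $\sigma Y$-Lipschitz in $g$, because its terms use disjoint sets of coordinates. By (T1) and (T2), at an additive cost of $C\sigma Y\sqrt K$ we may also assume that $\|y_k\|\le\theta_k$ on $\Theta$, where the $\theta_k$ are fixed and $\sum_k\theta_k^2\le2Y^2$. Put $\rho_k^2=\sum_{k'\ge k}4^{-k'}\theta_{k'}^2$.

We choose random pairs $(\hat y_k,\hat z_k)$ one at a time. After choosing $(\hat y_k,\hat z_k)$, we expose the coordinates of $g$ used by the rows in the support of $\hat y_k$. Let $\mathcal F_k$ be the information available just before this choice. Let $G_k$ be the maximum of the sum over those tuples that agree with the first $k$ choices.

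Given $\mathcal F_k$, the unexposed coordinates are independent standard Gaussians. For each remaining tuple, the terms of index less than $k$ are known, and the other terms use only unexposed coordinates. Group these tuples by the value of $(y_k,z_k)$. The maximum over each group is a $\sigma\rho_k$-Lipschitz function of the unexposed coordinates. Let $(\hat y_k,\hat z_k)$ label the group whose maximum has the largest conditional mean, breaking ties in a fixed order. This choice is $\mathcal F_k$-measurable, and (T2) gives
\[
\E G_k\le\E G_{k+1}+\sigma\rho_k\sqrt{2w_k}.
\]
Since $\sum_k4^k\rho_k^2\le\frac43\sum_k\theta_k^2$, the total cost of all the choices is at most $C\sigma Y(\sum_k4^{-k}w_k)^{1/2}$.

After the last choice, only $\alpha$ is free, and so
\[
G_{K+1}\le\max_{i\in[n]}\Bigl|\sum_k\ip{\hat y_k}{A_ig}\Bigr|-\sum_k\ip{\hat y_k}{A(\hat z_k)g}.
\]
The last sum has mean zero. For each $i$, the term $\ip{\hat y_k}{A_ig}$ is $\mathcal F_{k+1}$-measurable. Given $\mathcal F_k$, it is a centered Gaussian of variance at most $\theta_k^2$. The sum over $k$ therefore has moment generating function at most $e^{t^2Y^2}$. It follows that $\E G_{K+1}\lesssim Y\sqrt{\log n}$. \qed

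\section{Proof of Lemma~\ref{lem:nbhd}}\label{app:nbhd}

Choose $\cC\subset[n]$ to maximize $\|\beta1_{\Gamma(\cC)}\|_1-\lambda\#\cC$. Comparison with the empty set gives the bound on $\#\cC$. In particular $\#\cC\le s$. Applying the last inequality of~\eqref{eq:H} to each entry of $A_a^TA_iA_b^T$ gives
\[
\sum_i\|A_a^TA_iA_b^T\|_F^2\le m\|A_a\|_F^2\|A_b\|_F^2\le m^3.
\]
Hence $\#\Gamma(\cC)\le s^2\cdot100s^4m^3$. Since $\Gamma(\cC\cup\cC')\supset\Gamma(\cC)\cup\Gamma(\cC')$, maximality also gives
\begin{equation}\label{eq:greedy}
\|\beta1_{\Gamma(\cC')\setminus\Gamma(\cC)}\|_1\le\lambda\#\cC'\qquad\text{for every }\cC'.
\end{equation}

Among the nonzero vectors $\omega=\beta1_F$ with $F$ disjoint from $\Gamma(\cC)$, choose one that maximizes $\|A(\omega)\|^2/\|\omega\|_1$. If there is none, the proof is complete. Put $\sigma=\|A(\omega)\|$ and $\mu=\|\omega\|_1$, so that $\sigma\le\mu\le1$. We must show that $\sigma^2/\mu\le808\lambda$. This is clear if $\sigma^2\le\mu^2/s$, so assume $\mu/\sigma<\sqrt s$.

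Take unit vectors with $A(\omega)z=\sigma y$ and $A(\omega)^Ty=\sigma z$. If the index $a$ has distribution $\omega/\mu$, then $y=(\mu/\sigma)\E A_az$ and $z=(\mu/\sigma)\E A_a^Ty$. Let $k=\lceil100\mu^2/\sigma^2\rceil\le101\mu^2/\sigma^2$. An average of $k$ independent samples has mean squared error at most $1/100$. So there are indices $a_t,b_t$ for which
\[
\hat y=\frac{\mu}{\sigma k}\sum_{t=1}^kA_{a_t}z,\qquad\hat z=\frac{\mu}{\sigma k}\sum_{t=1}^kA_{b_t}^Ty
\]
lie within $1/10$ of $y$ and $z$, respectively. Then $\ip{\hat y}{A(\omega)\hat z}\ge0.79\sigma$.

Let $\cC'$ be the set of these indices, and put $\omega'=\omega1_{\Gamma(\cC')}$. For $i\notin\Gamma(\cC')$ we have $|\ip{\hat y}{A_i\hat z}|\le(\mu/\sigma)^2/(10s^2)$. Hence
\[
|\ip{\hat y}{A(\omega-\omega')\hat z}|\le\sigma(\mu/\sigma)^3/(10s^2)\le\sigma/10.
\]
It follows that $\|A(\omega')\|\ge0.69\sigma/1.21\ge\sigma/2$. The choice of $\omega$ now forces $\|\omega'\|_1\ge\mu/4$. On the other hand,~\eqref{eq:greedy} gives $\|\omega'\|_1\le2k\lambda$. Thus $\mu\le808\lambda\mu^2/\sigma^2$, as required. \qed

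\section{Proof of Lemma~\ref{lem:KL}}\label{app:KL}

We combine a Poisson version of Maurey's empirical method with Fano's argument. For $t>0$ and $q\ge0$, let $Z$ have independent Poisson entries with means $tq_i$, and call its law $\mathbb P_q$. The relative entropy of $\mathbb P_q$ with respect to $\mathbb P_p$ is $t\KL(q,p)$. Suppose that
\begin{equation}\label{eq:sample}
\E_q\|A(Z/t-q)\|\le\epsilon/4\qquad\text{for all }q\in Q.
\end{equation}
Let $q^1,\dots,q^R\in Q$ have pairwise distances greater than $\epsilon$. The events $\|A(Z/t-q^a)\|\le\epsilon/2$ are disjoint, and the $a$th has $\mathbb P_{q^a}$-probability at least $1/2$. One of them has $\mathbb P_p$-probability at most $1/R$. The data processing inequality for that event gives $th\ge\frac12\log R-\log2$. Taking a maximal separated set, we conclude that
\begin{equation}\label{eq:fano}
\log\cN(Q,\epsilon)\le2th+2\log2.
\end{equation}

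If $B_i=A_i$ for all $i$, or $B_i=A_i^TA_i$ for all $i$, then $\|B_i\|_{S_\ell}\le m^{1/\ell}\le e$. By (T5),
\begin{equation}\label{eq:type}
\E_q\Bigl\|\sum_i(Z_i-tq_i)B_i\Bigr\|_{S_\ell}\lesssim\sqrt{\ell t\|q\|_1}.
\end{equation}
So~\eqref{eq:sample} holds with $t=C\ell/\epsilon^2$, which proves (a).

For (b), the Cauchy--Schwarz inequality gives $\|A(q)\|^2\le\|q\|_1\|\Sigma(q)\|$. If $\epsilon^2\ge\ell^{-3}$, one ball therefore suffices. Otherwise, take $t=C/\epsilon^2\ge\ell^3$. Let $Z'$ be an independent copy of $Z$, and put $W=Z+Z'$. Given $W$, the entry $Z_i-Z_i'$ is a sum of $W_i$ independent signs. Symmetrizing and then replacing signs by Gaussians, we get
\[
\E\|A(Z-tq)\|\lesssim\E\max_j\|G_j\|,\qquad G_j:=\sum_i\sqrt{W_i}\,g_i\,u_j(e_i).
\]
Given $W$, the variable $\|G_j\|$ has mean at most $\|W\|_1^{1/2}$. Its squared Lipschitz constant is the norm of the $j$th block of $\Sigma(W)$. Bound the largest deviation from the mean by the $2\ell$-norm of the vector of deviations, and use (T2). This gives
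\[
\E\bigl[\max_j\|G_j\|\bigm|W\bigr]\lesssim\|W\|_1^{1/2}+\bigl(\ell\,\|\Sigma(W)\|_{S_\ell}\bigr)^{1/2}.
\]
Since $\operatorname{tr}\Sigma(q)\le m$ and $\ell\ge4$, we have $\|\Sigma(q)\|_{S_\ell}\le m^{1/\ell}(2\ell^{-3})^{1-1/\ell}\lesssim1/\ell$. By~\eqref{eq:type} and $t\ge\ell^3$,
\[
\E\|\Sigma(W)\|_{S_\ell}\lesssim t/\ell+\sqrt{\ell t}\lesssim t/\ell.
\]
Hence $\E\|A(Z-tq)\|\lesssim\sqrt t$. So~\eqref{eq:sample} holds when the constant in $t$ is large enough, and~\eqref{eq:fano} proves (b). \qed

\section{Proof of Theorem~\ref{thm:lower}}

The use of many binary subspaces follows~\cite{BLLMR}. Stabilizer projections serve as hard instances for a different sampling problem in~\cite{Gross}. By (T6), it suffices to bound $\E\delta_S$ from below. Write $J_0=J/\kappa^2=2^b$ and $S=2^a$, so that $r=2^{b-a}$.

\paragraph{Separated projections.} Let $\Pi_1,\dots,\Pi_R$ be real orthogonal projections of rank $r$ with $\|\Pi_i-\Pi_{i'}\|_F^2\ge r$ for $i\ne i'$. We claim that
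\begin{equation}\label{eq:proj}
\E\max_i|g^T\Pi_ig-r|\gtrsim\sqrt{r\,(r\wedge\log R)}.
\end{equation}
The function $\|(\Pi_i-\Pi_{i'})g'\|$ is $1$-Lipschitz and has second moment at least $r$. By (T2) and $r\gtrsim1$, it is below $\sqrt r/2$ with probability at most $e^{-cr}$. Keep $R\wedge\lfloor e^{cr/3}\rfloor$ of the projections. With probability at least $1/2$, their images of $g'$ are $\sqrt r/2$-separated. Sudakov's inequality then bounds $\E\max_i|g^T\Pi_ig'|$ below by a multiple of the right side of~\eqref{eq:proj}. Finally, the vectors $g_\pm=(g\pm g')/\sqrt2$ are standard Gaussian, and $2g^T\Pi_ig'=(g_+^T\Pi_ig_+-r)-(g_-^T\Pi_ig_--r)$. This proves the claim.

\paragraph{The DBD example.} Let $H_k$ be the orthogonal Walsh matrix of order $k$, and take $U=I_{\kappa^2}\otimes H_{J_0}\otimes H_N$. Its nonzero entries have magnitude $(J_0N)^{-1/2}$, so $\mu(U)=\nu(U)=\kappa$. For a subspace $V\subset\mathbb F_2^b$ of dimension $b-a$, the indicator $1_V$ is a combination of the $S$ characters in $V^\perp$. So the unit vector $x=e_1\otimes r^{-1/2}1_V\otimes H_Ne_1$ is $S$-sparse in $U$. It satisfies $\|\Psi x\|^2=r^{-1}\sum_{j\in V}g_j^2$, where the $g_j=\Phi_jH_Ne_1$ are independent standard Gaussians.

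Counting graphs of linear maps gives at least $2^{a(b-a)}$ such subspaces. Any two have a symmetric difference of size at least $r$. Applying~\eqref{eq:proj} to the corresponding coordinate projections gives
\[
(\E\delta_S(\Psi,U))^2\gtrsim1\wedge\frac{\log S\log r}{r}.
\]

\paragraph{The RBD example.} For $x,z\in\mathbb F_2^b$, define the real Pauli matrix of order $J_0$ by $(W_{x,z}f)(t)=(-1)^{z\cdot t}f(t+x)$. The matrices $W_{x,z}/\sqrt{J_0}$ form an orthobasis for the Frobenius inner product. View signals as $N\times J$ matrices, tiled by $J_0\times J_0$ squares. Let $U'$ consist of the signals that equal some $W_{x,z}/\sqrt{J_0}$ on one tile and vanish elsewhere. Then $\gamma(U')=\sqrt{J/J_0}=\kappa$.

Let $V_0=\mathbb F_2^a\times\{0\}$. The matrix $\Pi=S^{-1}\sum_{x\in V_0}W_{x,0}$ is an orthogonal projection of rank $r$. Let $B$ be the adjacency matrix of a simple graph on $[b]$ in which every edge meets $[a]$. There are $2^{a(2b-a-1)/2}\ge2^{ab/2}$ such graphs. Put $q_B(t)=\sum_{i<j}B_{ij}t_it_j$, and let $D_B$ be diagonal with entries $(-1)^{q_B(t)}$. Then
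\[
\Pi_B:=D_B\Pi D_B=\frac1S\sum_{x\in V_0}(-1)^{q_B(x)}W_{x,Bx}.
\]
If $B\ne B'$, then $Bx\ne B'x$ for at least half of the points $x\in V_0$. Hence $\|\Pi_B-\Pi_{B'}\|_F^2\ge J_0/S=r$. The signal equal to $\Pi_B/\sqrt r$ on the first tile, and zero elsewhere, has unit norm and is $S$-sparse in $U'$. The squared norm of its measurements is $g^T\Pi_Bg/r$, where $g$ lists the first $J_0$ entries of $\Phi$. By~\eqref{eq:proj},
\[
(\E\delta_S(\Xi,U'))^2\gtrsim1\wedge\frac{\log S\log(rS)}{r}.
\]

\paragraph{The term $\log\tN$.} If $N<J_0^3$, then $\log\tN\le6\log(rS)\lesssim\log S\log r$, and the bounds above suffice. Suppose $N\ge J_0^3$. Both $\Psi U$ and $\Xi U'$ have $N'=N/J_0$ columns that vanish outside the first $J_0$ rows and have i.i.d.\ Gaussian entries of variance $1/J_0$ in those rows. For $U$, use basis vectors $e_1\otimes H_{J_0}e_1\otimes H_Ne_t$. For $U'$, use $W_{0,0}$ in each tile of the first column of tiles.

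Call these columns $G_1,\dots,G_{N'}$. From those other than $G_1$, form $S-1$ disjoint groups of size $N'/S\ge N^{1/3}$. In each group, select the column that maximizes $|\ip{G_1}{G_i}|$. The selected inner products are the off-diagonal entries in one column of an $S\times S$ Gram matrix, so their Euclidean norm is at most $\delta_S$. Given $G_1$, the products $\ip{G_1}{G_i}$ with $i\ne1$ are independent Gaussians of variance $\|G_1\|^2/J_0$. Therefore
\[
\E\delta_S\gtrsim\sqrt{S\log(N'/S)/J_0}\gtrsim\sqrt{\log\tN/r},
\]
where we used $\tN\le N^2$. Together with the preceding bounds, this proves the theorem. \qed

\end{document}
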